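\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Gray codes with prescribed cycles and a prescribed fractal set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cyclic binary Gray codes with $N$ bits are considered as permutations of $2^N$ integers. Every cycle structure with at most $c2^N$ cycles is shown to occur, where $c>0$ is an absolute constant. This is optimal apart from the value of $c$. The fractal set of the reflected code is proved to be compatible with a given sequence of cycle structures if and only if the number of cycles is $o(2^N)$. Under that condition any other limit shape can be prescribed as well.
\end{abstract}

\section{Introduction}

A binary Gray code runs through all words of $N$ bits, changing one bit at a time. The best known is the binary reflected Gray code (BRGC), but there are many others. A large literature constructs codes with additional properties, such as balanced bits, long runs \cite{GG} or prescribed ends \cite{DGK}; see the survey \cite{Mutze}.

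If its words are read as integers, a Gray code becomes a permutation of $\{0,\dots,2^N-1\}$. Oteo and Ros \cite{OR} studied this permutation for the BRGC. They gave its cycle structure, in which every length is a power of two (see also \cite{Arndt}), and they showed that its graph is a fractal generated by an iterated function system (IFS). They remarked that other Gray codes may have very different cycles, and asked which of their findings extend to other codes. We know of no earlier result on the range of cycle structures or limit shapes that Gray codes can have.

Here we answer the question for these two features. Every permutation with at most $c2^N$ cycles turns out to be conjugate to a Gray code. We also determine exactly which sequences of cycle structures can coexist with the fractal of \cite{OR}, and we show that the fractal can be replaced by an arbitrary limit shape.

Section \ref{codes} fixes the notation and states the main theorem. Section \ref{shapes} derives the results on the fractal from it. The proof of the main theorem is left to the end: Sections \ref{products} and \ref{junctions} prepare the tools, and Section \ref{construction} assembles them. Some comments close the paper.

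\section{Gray codes as permutations}\label{codes}

We identify an integer $0\le t<2^n$ with its binary word in $Q_n=\mathbb F_2^n$. Bit $i$ has place value $e_i=2^i$, and $\oplus$ is bitwise addition. The word with leading part $x$ and trailing part $v$ is written $(x,v)$. The terms \emph{even} and \emph{odd} refer to the integer. Two words are \emph{adjacent} if they differ in one bit.

A \emph{path} from $a$ to $b$ in $Q_n$ is a permutation $h$ such that $h(0)=a$, $h(2^n-1)=b$, and $h(t)$ is adjacent to $h(t+1)$ for $t<2^n-1$. It is a \emph{Gray permutation} if $a$ and $b$ are adjacent too. The BRGC is the linear map $G(t)=t\oplus\lfloor t/2\rfloor$. Table \ref{examples} compares it with two other codes.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|}\hline
$P(0),\dots,P(7)$ & Cycles\\ \hline
$0,1,3,2,6,7,5,4$ & $(0)(1)(2\,3)(4\,6\,5\,7)$\\
$0,2,6,4,5,7,3,1$ & $(0)(1\,2\,6\,3\,4\,5\,7)$\\
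$4,5,7,6,2,3,1,0$ & $(0\,4\,2\,7)(1\,5\,3\,6)$\\ \hline
\end{tabular}
\caption{Three Gray permutations of $Q_3$. The first is the BRGC.}\label{examples}
\end{table}

The \emph{type} of a permutation is the partition formed by its cycle lengths. The main theorem prescribes the type and the coarse shape together. In it, $\langle t\rangle$ denotes the leading $M$ bits of $t$.

\begin{theorem}\label{main}
For every $M\ge1$ there is $c_M>0$ with the following property. Let $\Pi$ be a Gray permutation of $Q_M$ with $\Pi(0)=0$. Every partition of $2^N$ with at most $c_M2^N$ parts is the type of a Gray permutation $P$ of $Q_N$ satisfying
\begin{equation}\label{follow}
\bigl|\Pi^{-1}\bigl(\langle P(t)\rangle\bigr)-\langle t\rangle\bigr|\le1\qquad\text{for all }t.
\end{equation}
\end{theorem}

Take $M=1$ and put $c=c_1$. Then \emph{every partition of $2^N$ with at most $c2^N$ parts is the type of a Gray permutation}. For large $N$ this has the following consequences.
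\begin{enumerate}
\item Some Gray permutation is a single cycle, and another fixes a positive proportion of all words.
\item Every fixed integer $r\ge2/c$ is the order of a Gray permutation: take $\lfloor2^N/r\rfloor$ cycles of length $r$ and fix the remaining points. The order of the BRGC, by contrast, is at least $N$ \cite{OR}.
\item All but a vanishing fraction of the conjugacy classes of $S_{2^N}$ contain a Gray permutation. Indeed, removing one from each part shows that at most $m\,\mathsf p(\lfloor(1-c)m\rfloor)$ partitions of $m$ have more than $cm$ parts, where $\mathsf p$ is the partition function. This is $o(\mathsf p(m))$ by the Hardy--Ramanujan formula.
\end{enumerate}

The bound $c2^N$ has the best possible order. In a Gray permutation, the number of ones in $P(t)$ is congruent to $t+\epsilon$ modulo $2$, for a constant $\epsilon$. If $P(t)=t$, the number of ones in $\lfloor t/2\rfloor$ must therefore have parity $\epsilon$. So there are at most $2^{N-1}$ fixed points when $N\ge2$, and a type with $2^{N-1}+2$ parts is already excluded.

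We shall lengthen codes in two ways. The first is the usual back-and-forth construction. Fix adjacent words $a,b\in Q_k$. Let $h_x$ be a path from $a$ to $b$ for even $x$, and from $b$ to $a$ for odd $x$. If $\Pi$ is a path from $A$ to $B$, then
\begin{equation}\label{ext}
(x,v)\longmapsto(\Pi(x),h_x(v))
\end{equation}
is a path from $(A,a)$ to $(B,a)$. It is a Gray permutation if $\Pi$ is.

The second uses a parity bit. It is related to the sequences of one-step permutations used in \cite{GG}. For $K\ge2$ and $\tau\in Q_K$ put $\Gamma(\tau)=G(\tau+1)\oplus e_0$, with $\tau+1$ taken modulo $2^K$. This is a Gray permutation. It agrees with $G$ at even $\tau$, and it changes bit $0$ at each step from an odd to an even argument.

\begin{lemma}\label{lift}
Let $w:Q_n\to Q_{n-K}$ be such that $x\mapsto w(x,\tau)$ is bijective for each $\tau\in Q_K$. Suppose, with $t$ taken modulo $2^n$, that $w(t-1)$ and $w(t)$ are equal for odd $t$, and equal or adjacent for even $t$. Let $\pi(y)$ be the parity of the Hamming distance from $y$ to $w(0)$. Then
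\[
\widehat w(t)=\bigl(w(t),\,\Gamma(\tau)\oplus\pi(w(t))e_0\bigr),\qquad t=(x,\tau),
\]
is a Gray permutation with $\widehat w(0)=(w(0),0)$.
\end{lemma}

\begin{proof}
From $\widehat w(t)$ one recovers first $\tau$ and then $x$. At a step where $w$ is constant, $\Gamma$ changes one bit. At a step where $w$ changes, the change of $\pi$ cancels that of $\Gamma$.
\end{proof}

\section{The Gray set and other limit shapes}\label{shapes}

The \emph{graph} of a permutation $P$ of $Q_N$ is the set of points $2^{-N}(t,P(t))$. Let $\mu_P$ be the uniform probability measure on it.

Suppose that (\ref{follow}) holds, and put $y=\langle P(t)\rangle$. Then $2^{-N}(t,P(t))$ lies within $3\cdot2^{-M}$ of $2^{-M}(\Pi^{-1}(y),y)$, and every $y$ occurs equally often. Hence
\begin{quote}
$(*)$ the graphs of $P$ and $\Pi$ are within Hausdorff distance $3\cdot2^{-M}$, and $\mu_P$ can be moved onto $\mu_\Pi$ by displacements of at most that size.
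\end{quote}

Throughout this section $\lambda_N$ is a partition of $2^N$ with $\nu_N$ parts.

\subsection{Cycle structures compatible with the Gray set}

Let $\mathfrak A_M$ be the union of the squares $2^{-M}([x,x+1]\times[G(x),G(x)+1])$, $x\in Q_M$. These sets decrease with $M$. The reflection rule for the BRGC gives $\mathfrak A_{M+1}=f(\mathfrak A_M)\cup g(\mathfrak A_M)$, where
\[
f(x,y)=\Bigl(\frac x2,\frac y2\Bigr),\qquad g(x,y)=\Bigl(1-\frac x2,\frac{1+y}2\Bigr).
\]
The \emph{Gray set} $\mathfrak A=\bigcap_M\mathfrak A_M$ is thus the attractor of $\{f,g\}$, which is the limiting form of the IFS in \cite{OR}. Each square of $\mathfrak A_M$ meets $\mathfrak A$, so the graphs of the BRGC converge to $\mathfrak A$.

\begin{theorem}\label{grayset}
The following statements are equivalent.
\begin{enumerate}
\item There are Gray permutations $P_N$ of type $\lambda_N$, defined for all large $N$, whose graphs converge to $\mathfrak A$ in the Hausdorff metric.
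\item $\nu_N=o(2^N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the second statement. Choose $M=M(N)\to\infty$ so slowly that $\nu_N\le c_M2^N$ for large $N$. Apply Theorem \ref{main} with $\Pi=G$, and use $(*)$.

Conversely, suppose that the Hausdorff distances $\delta_N$ tend to zero, and fix $M$. Call $t$ exceptional if a coordinate of $2^{-N}(t,P_N(t))$ is within $\delta_N$ of a multiple of $2^{-M}$. There are $o(2^N)$ such $t$. For any other $t$, the interior of the grid square containing the point meets $\mathfrak A$, so $\langle P_N(t)\rangle=G(\langle t\rangle)$. On a cycle of length $r$ without exceptional points we therefore have $G^r(\langle t\rangle)=\langle t\rangle$.

On $Q_M$ write $G=I+T$, where the shift $T$ is nilpotent and has a one-dimensional kernel. Then $G^r-I$ is $T^j$ times an invertible map, for some $j\le r$. Thus $G^r$ has at most $2^r$ fixed points. Counting separately the cycles longer than $R$, we obtain
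\[
\limsup_{N\to\infty}2^{-N}\nu_N\le2^{R+1-M}+1/R.
\]
Let $M\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Other shapes}

A \emph{permuton} is a probability measure on the unit square with uniform marginals. Every weak limit of measures $\mu_P$ with $N\to\infty$ is a permuton. Conversely, every permuton is the weak limit of the measures of a sequence of permutations, one of each size \cite{Hoppen}.

\begin{theorem}\label{permuton}
Let $\mu$ be any permuton and let $\nu_N=o(2^N)$. There are Gray permutations $P_N$ of type $\lambda_N$, defined for all large $N$, such that $\mu_{P_N}\to\mu$ weakly.
\end{theorem}

\begin{proof}
Take a permutation $\sigma$ of $Q_m$, with $m$ large and $\mu_\sigma$ close to $\mu$. After exchanging two values we may assume $\sigma(0)=0$. Transpositions of adjacent words generate all permutations, because the cube is connected. So there are permutations $\sigma_0=\sigma,\sigma_1,\dots,\sigma_J$, each obtained from the previous one by exchanging two adjacent values, with $\sigma_J(x)=\sigma(x+1\bmod2^m)$.

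For $2^{K-1}>J$, Lemma \ref{lift} applies to $w(x,\tau)=\sigma_{\min(J,\lfloor\tau/2\rfloor)}(x)$. It gives a Gray permutation $\widehat w$ fixing $0$. Its leading part is $\sigma_J(x)$ except on a fraction $2J/2^K$ of the words. Letting $m$ and $K$ grow, we obtain Gray permutations that fix $0$ and whose measures tend to $\mu$. Apply Theorem \ref{main} and $(*)$, moving along this sequence sufficiently slowly.
\end{proof}

\section{Products of paths}\label{products}

A single path is a very constrained permutation, but a product of many paths is not. Fix adjacent words $a,b$. Call a permutation \emph{$L$-attainable} if, for every $j\ge L$ and every choice of $j$ orientations, it equals a product $h_j\cdots h_1$ of paths between $a$ and $b$ with those orientations. The product of an $L$-attainable and an $L'$-attainable permutation is $(L+L')$-attainable. From now on
\[
\ell=2\cdot16!\,.
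\]

\subsection{Short words}

\begin{lemma}\label{short}
Let $k\in\{3,4\}$, and let $a,b\in Q_k\setminus\{0,2^k-1\}$ be adjacent. Then every permutation of $Q_k$ is $\ell$-attainable.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be generated by all $h'h^{-1}$, where $h,h'$ are paths from $a$ to $b$. We claim that $\mathcal V$ consists of all permutations that fix $a$ and $b$ and preserve the parity of the number of ones. Its elements clearly have these properties.

The claim is invariant under symmetries of the cube, so for $k=3$ we may check it with $a=0$, $b=4$. Comparing the paths $01573264$ and $02315764$ with $01326754$ gives the elements $(3\,5\,6)(2\,7)$ and $(1\,2)(5\,6)$. Powers of the first give $(2\,7)$ and $(3\,5\,6)$. With the second we obtain in turn $(1\,7)$, $(1\,2)$ and $(5\,6)$. This proves the claim for $k=3$.

For $k=4$, take one of the three facets containing $a$ and $b$, and a path from $a$ to $b$ in it. Replace one edge of this path by a detour through the whole opposite facet $F$. By the case $k=3$, varying the detour gives all parity-preserving permutations of $F$ that fix the ends of the detour. Using two disjoint edges, we get all parity-preserving permutations of $F$. The three facets $F$ cover $Q_4\setminus\{a,b\}$, and any two share words of both parities. The claim follows.

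The group $\mathcal W=h^{-1}\mathcal Vh$, generated by all $h^{-1}h'$, therefore consists of all permutations that fix $0$ and $2^k-1$ and send even words to even words. Neither group depends on the orientation.

Together, $\mathcal V$ and $\mathcal W$ contain the full symmetric groups on four sets that cover $Q_k$. Consider the four intersections of a set of $\mathcal V$ with a set of $\mathcal W$. For $k=4$ each has at least two elements. For $k=3$ they are $\{6\},\{3,5\},\{2,4\},\{1\}$ with $a,b$ removed. Since $1$ and $6$ are not adjacent, at most one is empty. The four sets thus form a connected system, and $\mathcal V,\mathcal W$ generate the symmetric group.

Now fix a sequence of orientations, and let $X_j$ be the set of possible products $h_j\cdots h_1$. The sizes $|X_j|$ do not decrease. If $|X_j|=|X_{j+1}|$, then $hX_j=X_{j+1}$ for every admissible $h$. In that case $X_j$ is invariant under left multiplication by $\mathcal W$, and $X_{j+1}$ under left multiplication by $\mathcal V$. Three consecutive equal sizes therefore force $X_j$ to be the whole group. Until that happens, the size increases at least once in every two steps.
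\end{proof}

\subsection{Long words}

For $n\ge6$ let $A\in Q_n$ have bit $i$ equal to $1$ exactly when $i$ is even and $i<n-1$. Put $B=A\oplus e_{n-1}$. Attainability in $Q_n$ refers to these two words. A permutation is \emph{triangular} if it adds to each bit a function of the higher bits. Such permutations form a group that contains the translations $z\mapsto z\oplus z_0$.

\begin{lemma}\label{long}
Triangular permutations of $Q_n$ are $\ell$-attainable. Permutations of the coordinates are $3\ell$-attainable.
\end{lemma}

\begin{proof}
Cut the coordinates into consecutive groups of three or four. In each group let $a$ be the corresponding part of $A$, and let $b$ be $a$ with its leading bit changed. Neither word is constant, so Lemma \ref{short} applies. We show that $\sigma$ is $\ell$-attainable whenever each group of $\sigma(z)$ depends only on the same and higher groups of $z$.

Lemma \ref{short} deals with the first group. Suppose that $h_j\cdots h_1$ gives the required action on the first few groups. Extend each $h_i$ to the next group by (\ref{ext}), using paths $h_{i,x}$. The action of the product on the new group, above the word $x$, is
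\[
h_{j,x_{j-1}}\cdots h_{2,x_1}h_{1,x},\qquad x_i=h_i\cdots h_1(x).
\]
Different words $x$ involve different factors. By Lemma \ref{short} we can prescribe all these products at once. At the end, the extended paths run between $A$ and $B$ with the required orientations.

This covers triangular permutations, and also the exchange $\theta$ of the two leading coordinates. Next let $\beta$ be a coordinate permutation fixing coordinate $n-1$. The symmetry $\widetilde\beta(z)=A\oplus\beta(z\oplus A)$ fixes $A$ and $B$, and $\beta$ equals $\widetilde\beta$ composed with a translation. Write the translation as $h_j\cdots h_1$ and replace $h_j$ by the path $\widetilde\beta h_j$. Thus $\beta$ is $\ell$-attainable. Any other coordinate permutation has the form $\beta_1\theta\beta_2$, with $\beta_1,\beta_2$ fixing coordinate $n-1$.
\end{proof}

\subsection{A code with many short cycles}

The next path imitates the ordinary binary counter in its leading bits, but staggers the changes that make up a carry.

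\begin{lemma}\label{counter}
For every $C\ge2$ there is $K\ge8$ such that, for $n\ge K+3$, some path $H$ from $A$ to $B$ in $Q_n$ has the following properties.
\begin{enumerate}
\item $H^{-1}$ is $12\ell$-attainable.
\item For each $r<C$, it has at least $2^{n-K-3}$ cycles of length $r$ consisting of even words that are at least $2^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=C(C-1)/2$, and let $\rho$ be a permutation of $\{1,\dots,J\}$ with one cycle of each length below $C$. Take an even $K\ge\max(8,3J+2)$. In $Q_K$ the words $s_j=e_{3j-2}\oplus e_{3j-1}$ have disjoint supports of size two. So do the words $G(s_j)=e_{3j-3}\oplus e_{3j-1}$. Hence some coordinate permutation $\beta$ satisfies $\beta G(s_j)=s_{\rho(j)}$.

Let $t^*=1010\ldots10\in Q_K$. Then $G(t^*)=11\ldots1$, and the trailing $K$ bits of $A$ form the complement $A'$ of $t^*$. The words $\tau_j=t^*\oplus s_j$ are even, begin with $10$, and satisfy
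\begin{equation}\label{small}
A'\oplus\beta\Gamma(\tau_j)=\tau_{\rho(j)}.
\end{equation}

For $i=K+m\le n-2$ we choose even delays $d_i$ with $0<|d_i|\le4m+2$. The sign is to be positive if bit $i$ of $A$ is $1$, and negative otherwise. We also require $d_i\not\equiv d_l\pmod{2^l}$ for $K\le l<i$. There are $2m+1$ candidates, and the earlier delays exclude at most
\[
\sum_{l=K}^{i-1}\bigl((2m+1)2^{1-l}+1\bigr)\le(2m+1)2^{2-K}+m<2m+1
\]
of them. So the choice is possible. Finally put $d_{n-1}=0$.

For $K\le i<n$ let $w_i(t)$ be bit $i$ of $t-d_i\bmod2^n$. These bits form a word $w(t)$. The bit $w_i$ changes between $t-1$ and $t$ exactly when $t\equiv d_i\pmod{2^i}$. These residue classes consist of even numbers and are disjoint. Moreover, $w_i(t)$ is bit $i$ of $t$ plus a function of the lower bits. Lemma \ref{lift} therefore applies.

Let $H$ be $\widehat w$ followed by the map $v\mapsto A'\oplus\beta v$ on the trailing $K$ bits. The signs of the delays give $H(0)=A$. The step from $2^n-1$ to $0$ changes $w_{n-1}$, so $H(2^n-1)=B$.

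The map $t\mapsto(w(t),\tau+1\bmod 2^K)$, where $\tau$ is the trailing part of $t$, becomes triangular when the order of the coordinates is reversed. The map $H$ is this map followed by the triangular map $(y,v)\mapsto(y,G(v)\oplus e_0\oplus\pi(y)e_0)$, a coordinate permutation and a translation. So $H^{-1}$ is a product of three triangular maps and three coordinate permutations. Lemma \ref{long} gives the first property.

Call $y\in Q_{n-K}$ bad if $w(y,\tau_j)\ne y$ for some $j$. Then $t=(y,\tau_j)$ lies within $4m+2$ of a multiple of $2^{K+m}$, for some $m$. As $\tau_j$ begins with $10$, the distance from $t$ to any multiple of $2^K$ is at least $2^{K-2}\ge64$. Hence $m\ge16$. A given $m$ affects at most $2(m+1)$ out of every $2^m$ consecutive values of $y$. The fraction of bad words is thus at most
\[
\sum_{m\ge16}2(m+1)2^{-m}<\tfrac18 .
\]
A quarter of all $y$ have leading bit $1$ and $\pi(y)=0$. At least $2^{n-K-3}$ of these are not bad, and for each of them (\ref{small}) gives $H(y,\tau_j)=(y,\tau_{\rho(j)})$ for all $j$.
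\end{proof}

\section{Junctions}\label{junctions}

The extension (\ref{ext}) only produces cycle lengths that are multiples of the old ones. We now modify it so that cycles can be cut and joined.

Let $\Phi$ be a Gray permutation, called the \emph{frame}. We add three bits, with $a=1$ and $b=3$. The set $\{y\}\times Q_3$ is the \emph{block} of $y$. A \emph{junction} is a pair $y,y'$ of adjacent words together with one row of Table \ref{junc}. Different junctions must be disjoint.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}\hline
Type & First sequence & Second sequence\\ \hline
$\mathsf K$ & $1,5,5',4',4,6,7,3$ & $1',0',0,2,2',6',7',3'$\\
$\mathsf E_0$ & $1,5,5',4',6',7',7,3$ & $1',0',0,4,6,2,2',3'$\\
$\mathsf E_1$ & $1,0,0',4',6',2',2,3$ & $1',5',5,4,6,7,7',3'$\\ \hline
\end{tabular}
\caption{Junctions. Here $v$ stands for $(y,v)$ and $v'$ for $(y',v)$.}\label{junc}
\end{table}

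Define $P$ by sending the block of $\Phi^{-1}(y)$ along the first sequence and the block of $\Phi^{-1}(y')$ along the second. A sequence is read forwards if the source word is even, and backwards if it is odd. All other blocks are treated as in (\ref{ext}). In each row, the two sequences move by single bits, cover both blocks exactly once, and have the usual ends. So $P$ is a Gray permutation.

\subsection{Attached cycles}

Each cycle of $\Phi$ will be declared either \emph{free} or \emph{attached}. Every word of an attached cycle is the unprimed member of a junction whose primed member lies on a free cycle. There are two ways of choosing these junctions.

An attached cycle is \emph{emptied} if the junction at $y$ has type $\mathsf E_0$ when $\Phi^{-1}(y)$ is even, and type $\mathsf E_1$ when it is odd. The steps of $P$ that stay above the cycle then act on the last three bits by
\[
0\to1,\ 1\to5,\ 6\to7,\ 7\to3
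\qquad\text{or}\qquad
0\to3,\ 1\to2,\ 6\to0,\ 7\to1 .
\]
Each step moves to the right in the list $6,7,0,1,2,3,5$. An orbit therefore leaves after at most five points.

An attached cycle consisting of even words may instead be \emph{kept}, by using type $\mathsf K$ throughout. The steps that stay above it are then
\[
4\to4,\qquad 0\to1\to5\to6\to7\to3,
\]
while orbits leave from $2$ and $3$. The points labelled $4$ form one cycle of $P$, of the same length as the kept cycle. All other points leave.

A \emph{run} is a maximal sequence of consecutive points of an orbit above an attached cycle, excluding these cycles labelled $4$. A run has at most six points. Two or four runs begin in each attached block.

\subsection{Free cycles}

On every free cycle we select at least one \emph{station}. All its words that belong to junctions must be stations, and successive stations must be more than $\ell$ steps apart. An \emph{arc} consists of a station and the words that follow it, up to but excluding the next station.

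Form a directed multigraph $\mathcal D$ whose vertices are the arcs. Each of the eight points in the last block of an arc gives an edge. To find its head, follow $P$ to the first block of an arc, passing through a run if one is entered. The \emph{weight} of the edge is the number of words in its tail arc, plus the number of points in that run. An edge is \emph{direct} if it goes straight to the next arc of the same cycle. At a station outside all junctions, all eight edges are direct.

Every vertex has eight incoming and eight outgoing edges. A \emph{circuit} is a nonempty connected set of edges with equal indegree and outdegree at every vertex. Its weight is the sum of the weights of its edges.

\begin{lemma}\label{wiring}
Suppose that the edges of $\mathcal D$ are partitioned into circuits. The paths inside the arcs can be chosen so that $P$ has one cycle for each circuit, of length equal to its weight, one cycle for each kept cycle, and no others.
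\end{lemma}

\begin{proof}
Within an arc, at least $\ell$ consecutive paths are unconstrained. By Lemma \ref{short}, they can give any bijection from the first block to the last. They can thus match the incoming and outgoing edges in any way. Choose an Euler tour of each circuit, and match each edge with its successor in the tour.
\end{proof}

Circuits can be merged by the following \emph{linking rule}. Let $y,y'$ be adjacent stations outside all junctions. Suppose that one circuit contains at least two direct edges into $y$, and a different circuit contains at least two direct edges into $y'$. Insert a junction of type $\mathsf K$ at $y,y'$. Its effect on $\mathcal D$ is that two edges on each side exchange their heads, and we take these edges from the two circuits.

The union is then one circuit with the sum of the two weights, and all other circuits are unchanged. Balance is clear. For connectedness, note that a circuit stays connected when two parallel edges are removed: in each component the total indegree equals the total outdegree, so their tail and head lie in the same component.

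\section{The Gray permutation with prescribed cycles}\label{construction}

We prove Theorem \ref{main} by using Section \ref{junctions} twice. The first application gives a code of fixed size with four cycles. The second gives $P$. Put
\[
p=2^{127}-1,\qquad q=2p+1 .
\]
Both are odd, they are coprime, and $p$ is a Mersenne prime larger than $10^{20}\ell$.

\subsection{A code with four cycles}

\begin{lemma}\label{seed}
There is a Gray permutation $\Pi_1$ of $Q_{M+130}$ that satisfies (\ref{follow}) and has exactly four cycles: an even fixed point $o$, and cycles $\gamma_0,\gamma_1,\gamma_2$ with $|\gamma_1|=p$ and $|\gamma_2|=q$. Moreover, one can mark
\begin{enumerate}
\item a word $o'\in\gamma_0$ adjacent to $o$;
\item adjacent words $u_i\in\gamma_i$ and $u_i'\in\gamma_0$, for $i=1,2$;
\item two further words $s_i^0,s_i^1\in\gamma_i$, for $i=0,1,2$,
\end{enumerate}
so that successive marks on a cycle are more than $12\ell$ steps apart. The leading $M$ bits of $o$ and of all marks are zero.
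\end{lemma}

\begin{proof}
\emph{Two linear paths.} In $Q_{127}$ let $S$ be $G$ followed by the cyclic shift $e_i\mapsto e_{i+1}$. It is a linear path from $0$ to $e_0$, given by
\[
(Sv)_0=v_{126},\qquad(Sv)_{i+1}=v_i+v_{i+1}\quad(0\le i\le125).
\]
An eigenvalue $\zeta$ satisfies $\zeta(\zeta+1)^{126}=1$. Hence $\chi=1/(\zeta+1)$ is a root of $X^{127}+X+1$, which is irreducible over $\mathbb F_2$ \cite{Zierler}. (Indeed $\chi^{128}+\chi^2+\chi=0$, and $X^7+X+1$ divides $X^{127}+1$. So the $127$th power of the Frobenius map fixes $\chi$, while $\chi\notin\mathbb F_2$.) Thus $S$ acts as multiplication by an element other than $0,1$ of the field with $2^{127}$ elements. For $p\nmid j$, the power $S^j$ permutes the $p$ nonzero words in one cycle.

Let $S'$ be $G$ followed by the exchanges of coordinates $0\leftrightarrow126$ and $1\leftrightarrow2$. This is also a linear path from $0$ to $e_0$. Its order $d$ is at most $p$, because the algebra $\mathbb F_2[S']$ has at most $2^{127}$ elements. Since $S'$ fixes $e_2\oplus e_3$, it is not a $p$-cycle on the nonzero words. So $d<p$. Reversing either path amounts to adding $e_0$ to its values.

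\emph{The frame.} Extend $\Pi$ by (\ref{ext}) to a Gray permutation $\Pi_0$ of $Q_{M+127}$. Consider a cycle of $\Pi$ of length $r$. If $p\nmid r$, use $S$ or its reverse at all its words. If $p\mid r$, use $S'$ or its reverse at $d$ successive words, and $S$ or its reverse at the others.

In both cases the return map, taken at a suitable word, is affine with linear part $S^j$, where $p\nmid j$. It has one fixed point and one cycle of length $p$. Above our cycle, $\Pi_0$ therefore has a \emph{thin} cycle $\{(x,v_x)\}$ of length $r$ and a \emph{thick} cycle of length $rp$. Above $x=0$ the thin cycle is the word $(0,0)$.

All thick cycles are declared free. If $p\nmid r$, attach the thin cycle through the pairs $(x,v_x),(x,v_x\oplus e_0)$. The resulting stations on the thick cycle are separated by multiples of $p$, since $S^je_0=e_0$ only when $p\mid j$. The thin cycle $(0,0)$ is kept, and the other attached cycles are emptied. If $p\mid r$, declare the thin cycle free, and select just one pair $(x,v_x),(x,v_x\oplus e_0)$ as stations.

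The pairs $\Pi(x),\Pi(x+1)$, $0\le x<2^M-1$, connect all the cycles of $\Pi$. Choose some of them that form a spanning tree on these cycles. For each chosen pair we select stations $(\Pi(x),v)$ and $(\Pi(x+1),v)$ on the two thick cycles. There are never more than three thick stations above any word of $Q_M$. Avoiding the thin cycles, and staying more than $\ell$ steps from earlier stations, thus excludes at most $2+6(2\ell+1)$ values of $v$. So these stations can be chosen one pair at a time.

\emph{The circuits.} The edges belonging to each free cycle form a circuit. We split the circuit of the thick cycle above $0$. At its station $(0,e_0)$ there are six direct edges, one edge through a run of one point, and one through a run of six points. Take as a first circuit one turn of direct edges, of weight $p$. Take as a second circuit one more such turn together with a turn through the short run, of weight $2p+1$. The remaining five turns form a third circuit.

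Apply the linking rule at the tree pairs and at the pairs selected for free thin cycles. This merges the third circuit with all the circuits not lying above $0$. Lemma \ref{wiring} now gives $\Pi_1$, with fixed point $o=(0,0,4)$. The word $o'=(0,0,5)$ lies in the run of six points, so it belongs to $\gamma_0$. Only the tree junctions affect the leading $M$ bits, and they exchange $\Pi(x)$ with $\Pi(x+1)$. Hence (\ref{follow}) holds.

\emph{The marks.} The thick cycle above $0$ has at most two stations, so it has an arc with at least $p/2$ words. Select eight words of this arc, more than $12\ell$ steps from one another and from its ends. Each of their blocks contains one point of $\gamma_1$, two of $\gamma_2$ and five of $\gamma_0$. A point has three neighbours in its block, so each point of $\gamma_1\cup\gamma_2$ there has a neighbour on $\gamma_0$. Use two blocks for the pairs $u_i,u_i'$ and one block for each $s_i^\epsilon$. Inside the arc, $\Pi_1$ maps each block onto the next, which gives the required spacing.
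\end{proof}

\subsection{Cutting the cube into bounded pieces}

Define
\[
L=2^{M+130},\quad W=24L,\quad C=W^2,\quad W'=W+CL,\quad C'=W'^2 .
\]
Take $K$ from Lemma \ref{counter} for this $C$, and put
\[
c_M=\min\bigl\{2^{-M-K-136},\ 2^{-M-133}/C'\bigr\}.
\]
Let a partition of $2^N$ with at most $c_M2^N$ parts be given, and set $n=N-M-133$. The number of parts is at most $2^{n-K-3}$, so in particular $n\ge K+3$.

Extend $\Pi_1$ by (\ref{ext}) to a frame $\Pi_2$ on $Q_{M+130+n}$, using paths between $A$ and $B$. At $o$ use the path $H$ of Lemma \ref{counter}. By Lemmas \ref{long} and \ref{counter}, we can choose the other paths so that their product from $o'$ to the next mark is $H^{-1}$, and their product between any other successive marks is the identity.

The cycles above $\gamma_0,\gamma_1,\gamma_2$ are declared free, with stations $(s,z)$ for all marks $s$ and all $z\in Q_n$. The cycles above $o$, which are those of $H$, are attached through the pairs $(o,z),(o',z)$. For each part $r<C$ of the partition, keep a different cycle of length $r$ supplied by Lemma \ref{counter}. Empty all the others. The parts below $C$ are now accounted for, and the total weight of $\mathcal D$ is the sum of the remaining parts.

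For $i=1,2$ and each $z$, the stations $(s,z)$ with $s\in\gamma_i$ lie on one cycle of length $|\gamma_i|$. We call it a \emph{wheel}. Its edges split into eight \emph{laps}, each a circuit of weight $|\gamma_i|$.

Above $\gamma_0$, let the \emph{road} $R(z)$ be the $|\gamma_0|$ successive words starting at $(o',H(z))$. It passes through four further stations with trailing part $z$, and it is followed by $(o',z)$. The edges at those four stations split into eight laps, each running along the road. Roads go backwards along the orbits of $H$, while runs go forwards. We use this to close up the runs.

Match the eight points in the block of $(o,z)$ with the eight laps of $R(z)$. Also match the steps from the block of $(o,H^{-1}(z))$ to that of $(o,z)$ with the direct edges from $R(z)$ to $R(H^{-1}(z))$. Table \ref{junc} shows that their numbers agree, being both four or both six.

A run through the blocks of $(o,z),\dots,(o,H^{j-1}(z))$ gives an edge from the end of $R(z)$ to the start of $R(H^{j-1}(z))$. The laps and direct edges matched with its points and steps lead back along $R(H^{j-1}(z)),\dots,R(z)$. Together they form a circuit of weight $j(|\gamma_0|+1)$, with $j\le6$. Assign this circuit to $z$. In the same way, the laps and edges matched with the points labelled $4$ above a kept cycle of length $r$ form a circuit of weight $r|\gamma_0|$. Assign it to one word $z$ of that cycle.

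These circuits partition the edges above $\gamma_0$. All those assigned to $z$ pass along $R(z)$, so their union is a circuit, which we call the \emph{load} of $z$. It contains at least two laps of $R(z)$.

For $0\le j<2^n$, let \emph{bin} $j$ consist of the load and the two wheels of $z=G(j)$. Let $\omega_j$ be its total weight. Since $|\gamma_0|+1+p+q=L$, and kept cycles have leading bit $1$ in $z$,
\begin{equation}\label{bins}
2\le\omega_j\le W'\quad\text{for all }j,\qquad \omega_j\le W\quad\text{for }j<2^{n-1}.
\end{equation}

\subsection{Assembling the long cycles}

List the remaining parts as $C\le r_1\le\dots\le r_I$. Put $\Sigma_i=r_1+\dots+r_i$ and $F(j)=\omega_0+\dots+\omega_{j-1}$, so that $\Sigma_I=F(2^n)$. For $0<i<I$ define $j_i$ by $F(j_i)\le\Sigma_i<F(j_i+1)$, and choose integers $\xi_i,\eta_i$ with
\begin{equation}\label{cut}
\Sigma_i-F(j_i)=p\xi_i+q\eta_i,\qquad0\le\eta_i<8p,\qquad\xi_i,\eta_i\not\equiv\pm1\pmod8 .
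\end{equation}
The first two conditions have eight solutions. As $p$ and $q$ are odd, each of $\xi_i,\eta_i$ runs through all residues modulo $8$ over these solutions. The last condition excludes at most four of them, so the choice is possible. Clearly $|\xi_i|,|\eta_i|\le\max(W,\omega_{j_i})$. At the ends put $j_0=0$, $j_I=2^n$ and $\xi_0=\eta_0=\xi_I=\eta_I=0$.

Fix $i\ge1$. Let $D=W$ if $r_i<C'$, and $D=W'$ otherwise, so that $r_i\ge D^2$. In the first case
\[
\Sigma_i<C'c_M2^N\le2^n\le F(2^{n-1}),
\]
and hence $j_i<2^{n-1}$. In both cases (\ref{bins}) shows that all bins with index at most $j_i$ have weight at most $D$. The numbers $\xi_{i-1},\eta_{i-1},\xi_i,\eta_i$ are therefore bounded by $D$ in absolute value. Also $D^2\le r_i<(j_i-j_{i-1}+1)D$, which gives
\begin{equation}\label{gap}
j_i-j_{i-1}\ge D .
\end{equation}

For each of $\gamma_1,\gamma_2$, number the laps of the wheel in bin $j$ as $8j,\dots,8j+7$. Give to part $i$
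\begin{enumerate}
\item the loads of the bins in $[j_{i-1},j_i)$;
\item the $\gamma_1$-laps in $[8j_{i-1}+\xi_{i-1},\,8j_i+\xi_i)$;
\item the $\gamma_2$-laps in $[8j_{i-1}+\eta_{i-1},\,8j_i+\eta_i)$.
\end{enumerate}
By (\ref{gap}) the endpoints increase with $i$, so this is a partition of the edges of $\mathcal D$. By (\ref{cut}), part $i$ receives weight exactly $r_i$. By (\ref{gap}) it receives the whole of bin $j^*=j_{i-1}+D/8$. The congruence conditions in (\ref{cut}) ensure that it has at least two laps in every wheel that it meets, and its laps in one wheel form a circuit.

It remains to merge the circuits of part $i$. Suppose that it has pieces of the same kind, above $\gamma_k$ say, in bins $j$ and $j+1$. Link them at the adjacent stations
\[
(s_k^\epsilon,G(j)),\quad(s_k^\epsilon,G(j+1)),\qquad\epsilon=j\bmod2 .
\]
At most one part uses any such pair, and the alternation of $\epsilon$ makes different pairs disjoint. Part $i$ now consists of three circuits. Link these at the pairs $(u_k,G(j^*)),(u_k',G(j^*))$ for $k=1,2$. Every link joins two different circuits, each with at least two direct edges at the station used. The linking rule therefore leaves one circuit of weight $r_i$.

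Lemma \ref{wiring} gives a Gray permutation $P$ on $M+130+n+3=N$ bits with the prescribed type. Every junction of this second stage joins two words whose leading $M$ bits are zero. So $P$ inherits (\ref{follow}) from $\Pi_1$. This proves Theorem \ref{main}. \qed

\section{Final comments}

The powers of two in the cycle structure of the BRGC are not imposed by the Gray condition, nor by the fractal set. The only restriction that the fractal places on the cycles is that their number be $o(2^N)$. In that range the cycle lengths and the limit shape can be chosen independently.

Two ideas in the proof have well-known relatives. Joining cycles by local exchanges is a standard method for Gray codes \cite{Mutze}, although it is normally applied to cycles in the cube, whereas here it acts on the orbits of a permutation. Decompositions into closed trails of prescribed lengths appear, for complete graphs, in \cite{Balister}.

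The constant $c$ that we obtain is extremely small, so the theorems say nothing about codes of practical length. The parity argument of Section \ref{codes} shows only that $c\le1/2$ for large $N$. We have not determined the best constant, nor which types with more than $c2^N$ parts occur. In particular, we do not know whether a Gray permutation can be its own inverse when $N$ is large.

\end{document}
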